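\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{times,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RGMIS}{\mathrm{RGMIS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\title{Tight Bounds for Sublinear Greedy Maximal Independent Set Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

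\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many adjacency-matrix queries are needed to estimate the size of the random-order greedy maximal independent set. We compute a $(1+\eps)$-approximation in expected time $O(\min\{n^2,(n/\eps)^{4/3}\})$, improving on the $\tilde O(n^{4/3}/\eps^2)$ bound of \cite{KK26,MT26}, and we prove a matching lower bound for both small and large $\eps$. In particular, the exponent $4/3$ is optimal. For $\eps\le 1$ we also obtain the tight bound $\tilde\Theta(\min\{nk,\ n\sqrt k/\eps,\ n^2/(\eps^2k)\})$ in terms of the size $k$ of the set. An algorithm that chooses the greedy order itself still needs $\tilde\Omega(n^{5/4})$ queries. As an application, we obtain a bi-criteria estimate of the metric $k$-center objective in time $\tilde O(n\sqrt k/\eps)$.
\end{abstract}

\section{Introduction}

An independent set of a graph $G=(V,E)$ is \emph{maximal} if every other vertex has a neighbor in it. A maximal independent set (MIS) is thus a packing and a covering at once, which explains its use in symmetry breaking, clustering and network design. The simplest way to obtain one is to scan the vertices in some order $\pi$ and keep each vertex that has no kept neighbor. We write $\RGMIS(G,\pi)$ for the result. The order is uniformly random unless we say otherwise.

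A sublinear-time algorithm cannot in general list an MIS, but it can estimate the size of one. We study this task in the \emph{adjacency-matrix model}, where a query names two vertices and the answer says whether they are adjacent. This is the relevant model for metric problems, since one distance query decides adjacency in a threshold graph.

Nguyen and Onak \cite{NO08} introduced a recursive oracle for membership in $\RGMIS(G,\pi)$. Yoshida, Yamamoto and Ito \cite{YYI09} proved that, when neighbors are examined in the order $\pi$, a random vertex causes at most $|E|/n$ recursive calls in expectation. Mahabadi, Roghani, Tarnawski and Vakilian \cite{MRTV26} showed that this oracle needs $O(n)$ expected matrix queries, and obtained a $(1+\eps)$-approximation of $|\RGMIS(G,\pi)|$ in time $\tilde O(n^{3/2}/\eps^2)$.

The best known bound is $\tilde O(n^{4/3}/\eps^2)$. It was found independently by Kiss and Kooroshnezhad \cite{KK26} and by Mahabadi and Tarnawski \cite{MT26}. Both algorithms run greedy on a prefix of $\pi$ and then simulate the oracle on the graph that remains. We are not aware of any earlier superlinear lower bound for constant $\eps$, so these works leave open whether near-linear time is possible.

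We show that it is not, and we find the optimal dependence on both $n$ and $\eps$.

\begin{theorem}\label{thm:main}
Consider the problem of returning, with probability at least $2/3$, a $(1+\eps)$-approximation of $s=|\RGMIS(G,\pi)|$ for a uniformly random $\pi$, given adjacency-matrix access to an $n$-vertex graph $G$.
\begin{enumerate}
\item[(a)] For $0<\eps\le n$, it can be solved in expected time $O(\min\{n^2,(n/\eps)^{4/3}\})$.
\item[(b)] For $0<\eps\le n/\ln^3 n$, every algorithm that solves it makes $\Omega(\min\{n^2,(n/\eps)^{4/3}\}/\log^3 n)$ queries in expectation on some graph.
\end{enumerate}
In (a), the failure probability can be lowered to $\eta\le 1/3$ at the cost of a factor $O(\log^{2/3}(1/\eta))$ if $\eps\le1$, and $O(\log^2(1/\eta))$ if $\eps>1$.
\end{theorem}

Thus the algorithm is sublinear whenever $\eps\gg n^{-1/2}$, whereas the earlier bound requires $\eps\gg n^{-1/3}$. In the other direction, even an $n^{o(1)}$-approximation needs $n^{4/3-o(1)}$ queries. The same algorithm is also optimal for each value of $s$ separately, without knowing $s$. Define
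\[
T(n,k,\eps)=\min\Big\{nk,\ \frac{n\sqrt k}{\eps},\ \frac{n^2}{\eps^2k}\Big\}.
\]

\begin{theorem}\label{thm:size}
Let $0<\eps\le1$ and let $k\in[n]$.
\begin{enumerate}
\item[(a)] On every graph, the algorithm of Theorem~\ref{thm:main} satisfies
$\E[\text{running time}\cdot\one\{k\le s<2k\}]=O(T(n,k,\eps)\log n)$.
\item[(b)] Let $C_0\ln n\le k\le n/C_0$, where $C_0$ is an absolute constant. Every algorithm for the problem has an input on which, with probability at least $1/10$, we have $k\le s<2k$ and the algorithm makes $\Omega(T(n,k,\eps)/\log^2n)$ queries.
\end{enumerate}
\end{theorem}

For constant $\eps$, the worst case therefore occurs only near $s=n^{2/3}$. At $s=\sqrt n$, for instance, the complexity is $\tilde\Theta(n^{5/4})$.

The result of \cite{MT26} is phrased for an algorithm that outputs an order together with its estimate. Such an algorithm could choose the order in response to its queries, and every MIS is the greedy set of some order. This freedom does not give near-linear time either.

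\begin{theorem}\label{thm:chosen}
Suppose an algorithm outputs a permutation $\pi$ of its choice and a number which, with probability at least $2/3$, is a $2$-approximation of $|\RGMIS(G,\pi)|$. Then it makes $\Omega((n/\log n)^{5/4})$ queries in expectation on some $n$-vertex graph.
\end{theorem}

We do not know whether the exponent $5/4$ is tight for this variant. Our lower bounds also do not cover algorithms that report the size of an MIS without specifying an order for it. Both questions remain open.

\paragraph{Applications.}
Kiss and Kooroshnezhad \cite{KK26} used MIS size estimation to obtain a $(1+\eps,2+\eps)$-bi-criteria estimate for metric $k$-center. Their running time is below $nk$ when $k\gg n^{1/3}$. In Section~\ref{sec:kcenter} we obtain the same guarantee in time $\tilde O(T(n,k,\eps))$. For constant $\eps$ this is below $nk$ as soon as $k$ exceeds a polylogarithmic threshold.

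\paragraph{Related Work.}
Our upper bound balances the cost of a prefix against the cost of the oracle on the remaining vertices, as in \cite{KK26,MT26}. The better dependence on $\eps$ and $k$ comes from taking both into account in this balance, which we do only in the analysis. Claim~\ref{cl:reach} is a conditional form of the bound of \cite{YYI09}, and its proof follows the potential argument of Dalirrooyfard, Makarychev and Mitrovi\'c \cite{DMM26}. Claim~\ref{cl:hazard} is a version of the degree reduction property of random greedy \cite{BFS12}. Caching oracle answers is standard; see, e.g., \cite{Beh21}.

The lower bounds are our main contribution. Chen, Mikulincer, Reichman and Wein \cite{CMRW23} used balanced random bipartite graphs to show that random greedy can return a set much smaller than the maximum. We use the sensitivity of this process to a slight imbalance between the two sides.

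\subsection{Technical Overview}

\paragraph{The algorithm.}
We sample vertices and run the membership oracle, with a cache, until $O(1/\eps^2)$ members of the MIS have been seen. Each vertex is then sampled with probability $O(1/(\eps^2s))$. Fix any $L$. Because of the cache, each of the first $L$ vertices of $\pi$ is evaluated at most once, at a total cost of about $sL$. For the later vertices we ignore the cache. We show that running the oracle from all $n$ vertices would spend only $\tilde O(n^2s/L)$ time on them. The total is therefore about
\[
sL+\frac{n^2}{\eps^2L}.
\]
This holds for every $L$ at once, and optimizing gives $n\sqrt s/\eps$. The extreme choices $L=n$ and $L=0$, treated separately, give the other two terms of $T$.

\paragraph{The lower bound.}
Assign each vertex to side $A$ or $B$, with probabilities $(1+\mu)/2$ and $(1-\mu)/2$. Join each pair on opposite sides with probability $p$. Suppose greedy has so far chosen $\alpha$ vertices of $A$ and $\beta$ vertices of $B$. The next vertex is added on side $A$ or on side $B$ with respective probabilities
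\[
a=\tfrac{1+\mu}{2}(1-p)^{\beta},\qquad b=\tfrac{1-\mu}{2}(1-p)^{\alpha}.
\]
Both decrease, but $a-b$ is a martingale that stays within $O(\sqrt p)$ of $\mu$. Summing over the $n$ steps gives $\alpha-\beta=\mu n\pm O(n\sqrt p)$ at the end, while $\min\{\alpha,\beta\}=\tilde O(1/p)$. For $p\approx n^{-2/3}$, a bias of only $\mu\approx n^{-1/3}$ therefore changes the size of the MIS by a constant factor.

Detecting this bias requires the sides of about $1/\mu^2$ vertices. We can generate the graph so that a query reveals nothing about sides, except with probability $p$. Hence about $1/(p\mu^2)\approx n^{4/3}$ queries are needed. To treat smaller $s$, we hide the bipartite graph next to an ordinary random graph. To treat large $\eps$, we add a few edges inside $B$, so that the MIS is large only when $A$ prevails.

\section{Preliminaries}

Graphs are simple and undirected, $|V|=n$, and $N(v)$ and $N[v]=N(v)\cup\{v\}$ denote the open and closed neighborhoods. As in \cite{KK26}, a number $\tilde s$ is a \emph{$(1+\eps)$-approximation} of $s$ if $\tilde s\le s\le(1+\eps)\tilde s$.

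Let $\pi:[n]\to V$ be a permutation and put $P_t=\{\pi(1),\dots,\pi(t)\}$. Let $S_t$ be the set chosen by greedy from $P_t$, and write $S=S_n$ and $s=|S|$. The vertices in or adjacent to $S_t$ are \emph{banned}, and $U_t$ is the set of all other vertices. Thus $U_t\cap P_t=\emptyset$, and $\pi(t+1)$ is chosen if and only if it lies in $U_t$. The \emph{ban time} of $v$ is
\[
\tau(v)=\min\{t: v\notin U_t\}=|\{t\ge0: v\in U_t\}|.
\]
It is the position of the first vertex of $S\cap N[v]$. We write $\cF_t$ for the history $(\pi(1),\dots,\pi(t))$.

We use the Chernoff bound for sampling without replacement.

\begin{lemma}[See \cite{Hoe63}]\label{lem:chernoff}
Let $X$ count the marked elements in a uniformly random subset of fixed size of a finite set, and let $\delta\in[0,1]$. If $\E X\le\mu$, then $\P[X\ge(1+\delta)\mu]\le e^{-\delta^2\mu/3}$. If $\E X\ge\mu$, then $\P[X\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$.
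\end{lemma}

We also use two standard maximal inequalities. A nonnegative supermartingale with $M_0=1$ satisfies $\P[\max_tM_t\ge x]\le1/x$ (Ville). A martingale satisfies $\P[\max_{t\le n}|M_t-M_0|\ge x]\le\E(M_n-M_0)^2/x^2$ (Kolmogorov).

Algorithm~\ref{alg:oracle} is the adjacency-matrix oracle of \cite{YYI09,MRTV26}, with a cache shared by all calls.

\begin{algorithm}[H]
\caption{$\cO(v)$}\label{alg:oracle}
\lIf{an answer for $v$ is stored}{\Return that answer}
\For{$t=1,2,\dots$}{
 \lIf{$\pi(t)=v$}{store and \Return $1$}
 \lIf{$(v,\pi(t))\in E$ and $\cO(\pi(t))=1$}{store and \Return $0$}
}
\end{algorithm}

By induction on the position of $v$, the oracle returns $1$ exactly when $v\in S$. The first call to $\cO(v)$ performs $\tau(v)$ iterations of the loop. It calls $\cO(w)$ exactly for those $w\in N(v)$ with $\pi^{-1}(w)\le\tau(v)$; we write $v\to w$ in this case. Let $R(w)$ be the number of vertices from which $w$ can be reached along these arcs, including $w$ itself. Then
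\begin{equation}\label{eq:R}
R(w)\le1+\sum_{v\in N(w)\cap U_t}R(v)\qquad\text{if }w=\pi(t+1).
\end{equation}

\section{Estimating $|\RGMIS(G,\pi)|$}\label{sec:estimate}

Let $\eta\le1/3$ be the allowed failure probability. We assume $\eps\le1$ until Lemma~\ref{lem:large}.

\begin{algorithm}[H]
\caption{Estimate$(G,\eps,\eta)$}\label{alg:main}
$\pi\gets$ a uniformly random permutation of $V$\;
$v_1,\dots,v_n\gets$ a second, independent, uniformly random permutation of $V$\;
$m\gets\lceil50\eps^{-2}\ln(2/\eta)\rceil$, \ $X_0\gets0$\;
\For{$r=1,\dots,n$}{
 $X_r\gets X_{r-1}+\cO(v_r)$\;
 \lIf{$X_r=m$}{\Return $nm/((1+\eps/3)r)$}
}
\Return $X_n$\;
\end{algorithm}

\begin{lemma}\label{lem:correct}
For every fixed $\pi$, Algorithm~\ref{alg:main} returns a $(1+\eps)$-approximation of $s$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
If $s<m$, the output is exact. Otherwise let $r$ be the step at which the algorithm stops, and put $r_0=nm/s\le n$. Since $(1+\eps/3)^2\le1+\eps$, it suffices that $r_0/(1+\eps/3)\le r\le(1+\eps/3)r_0$. For every $j\le n$, the count $X_j=|S\cap\{v_1,\dots,v_j\}|$ has mean $js/n$.

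If $r<r_0/(1+\eps/3)$, then $X_j\ge m$ for $j=\lfloor r_0/(1+\eps/3)\rfloor$. Here $\E X_j\le m/(1+\eps/3)$, so by Lemma~\ref{lem:chernoff} this has probability at most $e^{-\eps^2m/36}$.

If $r>(1+\eps/3)r_0$, then $j=\lfloor(1+\eps/3)r_0\rfloor<n$ and $X_j<m$. Here $\E X_j\ge(1+\eps/3)m-1\ge(1+\eps/4)m$, and $m\le(1-\eps/5)(1+\eps/4)m$. This has probability at most $e^{-\eps^2m/50}$. Both bounds are at most $\eta/2$.
\end{proof}

Let $Z$ be the sum of $\tau(w)$ over all vertices $w$ on which the oracle is ever called, each counted once. The running time is $O(n+Z)$, and $Z\le n^2$ always. For an integer $0\le L\le n$ define
\[
W_{\le L}=\sum_{w\in P_L}\tau(w),\qquad W_{>L}=\sum_{w\notin P_L}R(w)\,\tau(w).
\]

\begin{observation}\label{obs:split}
For every $L$ we have $\E[Z\mid\pi]\le W_{\le L}+\frac ms\,W_{>L}$.
\end{observation}

\begin{proof}
The main loop samples $v$ only if fewer than $m$ vertices of $S$ precede $v$ in the second permutation. This has probability at most $m/|S\cup\{v\}|\le m/s$. The oracle is called on $w$ only if $w$ is reachable from a sampled vertex, which has probability at most $\min\{1,R(w)m/s\}$.
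\end{proof}

The next lemma bounds the two terms. We prove it in Section~\ref{sec:query}.

\begin{lemma}\label{lem:oracle}
For all integers $k\ge1$ and $0\le L\le n$:
\begin{enumerate}
\item[(a)] $\E[W_{\le L}\one\{s<k\}]\le kL$.
\item[(b)] $\E[W_{>0}]\le n^2$.
\item[(c)] If $L\ge k$, then $\E[W_{>L}\one\{s<k\}]\le\frac{n^2k}{L}\big(2+\ln\frac Lk\big)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:time}
We have $\E Z=O(n^{4/3}m^{2/3})$. Moreover, for every $k\in[n]$,
\[
z_k:=\E[Z\,\one\{k\le s<2k\}]=O\big(\min\{nk,\ n\sqrt{mk}\,\log n,\ n^2m/k\}\big).
\]
\end{lemma}

\begin{proof}
Observation~\ref{obs:split} and Lemma~\ref{lem:oracle}(a), applied with $2k$, give
\[
z_k\le2kL+\frac mk\,\E[W_{>L}\one\{s<2k\}].
\]
Taking $L=n$ gives $z_k\le2nk$. Taking $L=0$ and using Lemma~\ref{lem:oracle}(b) gives $z_k\le n^2m/k$. Put $k_*=(n^2m)^{1/3}$. For $k\ge k_*$ we have $n^2m/k\le n\sqrt{mk}$, so the bound on $z_k$ follows.

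Let $k<k_*$ and put $x=n\sqrt{m/k}=k(k_*/k)^{3/2}\ge k$. If $3x>n$, then $z_k\le2nk\le6kx=6n\sqrt{mk}$. Otherwise $L=\lceil2x\rceil$ satisfies $2k\le L\le3x\le n$, and Lemma~\ref{lem:oracle}(c) gives
\[
z_k\le6kx+\frac{n^2m}{x}\Big(2+\ln\frac{3x}{2k}\Big)=n\sqrt{mk}\,\Big(8+\ln\frac{3x}{2k}\Big).
\]
The logarithm is at most $\ln n$, which completes the bound on $z_k$. In both cases we also have $z_k\le n\sqrt{mk}\,(9+\frac32\ln(k_*/k))$.

Finally, sum $z_k$ over the powers of two. Those below $k_*$ contribute $O(n\sqrt{mk_*})$, because $\sum_{i\ge0}(i+1)2^{-i/2}$ converges. The others contribute $O(n^2m/k_*)$. Both expressions are $O(k_*^2)=O(n^{4/3}m^{2/3})$.
\end{proof}

Since $m=O(\eps^{-2}\log(1/\eta))$ and $T(n,k,\eps)\ge n$, Lemmas~\ref{lem:correct} and~\ref{lem:time} prove Theorem~\ref{thm:size}(a), and Theorem~\ref{thm:main}(a) for $\eps\le1$. The remaining range reduces to a prefix of $\pi$.

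\begin{lemma}\label{lem:large}
For $1<\eps\le n$, a $(1+\eps)$-approximation of $s$ can be found with probability at least $1-\eta$ in expected time $O((n/\eps)^{4/3}\log^2(1/\eta))$.
\end{lemma}

\begin{proof}
Put $\ell=3+2\ln(2/\eta)$ and $L=\min\{n,\lceil2\ell n/\eps\rceil\}$. Draw only the first $L$ entries of $\pi$. Given the set $P_L$, their order is uniform. Run Algorithm~\ref{alg:main} on $G[P_L]$ with this order, accuracy parameter $1$ and failure probability $\eta/2$. This takes the claimed time, and on success it returns $\tilde s$ with $\tilde s\le|S_L|\le2\tilde s$. If $L=n$, we are done.

Otherwise let $\Lambda_t=\sum_{i<t}|U_i|/(n-i)$. Given $\cF_t$, the next vertex is chosen with probability $y=|U_t|/(n-t)$. Since $1-y/2\le e^{-y/2}$, the process $2^{-|S_t|}e^{\Lambda_t/2}$ is a supermartingale. Hence $\Lambda_L\le2|S_L|\ln2+2\ln(2/\eta)$ with probability at least $1-\eta/2$. As $\Lambda_L\ge L|U_L|/n$ and $|S_L|\ge1$, we obtain
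\[
\tilde s\le s\le|S_L|+|U_L|\le\frac{\ell n}{L}|S_L|\le\eps\tilde s.\qedhere
\]
\end{proof}

\section{Query Complexity of $\cO$}\label{sec:query}

In this section we prove Lemma~\ref{lem:oracle}. Sums over $t$ range over $0\le t<n$. Fix $k$ and put $I_t=\one\{|S_t|<k\}$. This indicator is determined by $\cF_t$, is nonincreasing in $t$, and is at least $\one\{s<k\}$. We first bound the number of unbanned vertices.

\begin{claim}\label{cl:unbanned}
$\E\sum_tI_t\frac{|U_t|}{n-t}\le k$. Consequently $\E\sum_tI_t|U_t|\le nk$, and $\E[I_L|U_L|]\le nk/L$ for $L\ge1$.
\end{claim}

\begin{proof}
The term $I_t|U_t|/(n-t)$ is the probability, given $\cF_t$, that $\pi(t+1)$ is one of the first $k$ vertices chosen. This proves the first two inequalities. The third follows because $I_t|U_t|$ is nonincreasing.
\end{proof}

Next, a vertex cannot stay unbanned for long while it has many unbanned neighbors. Define
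\[
h(v)=\sum_{t:\,v\in U_t}\frac{|N[v]\cap U_t|}{n-t}.
\]

\begin{claim}\label{cl:hazard}
For every $v$ we have $\E h(v)=1$, and $\E\max\{h(v)-\lambda,0\}\le e^{1-\lambda}$ for all $\lambda\ge0$.
\end{claim}

\begin{proof}
Let $x_t=\one\{v\in U_t\}\,|N[v]\cap U_t|/(n-t)$. Then $x_t=\P[\tau(v)=t+1\mid\cF_t]$, so $\E h(v)=\sum_t\E x_t=1$. Since $(1-x)e^x\le1$, the process $M_t=\one\{v\in U_t\}\,e^{x_0+\dots+x_{t-1}}$ is a supermartingale with $M_0=1$. At $t=\tau(v)-1$ it is at least $e^{h(v)-1}$. Ville's inequality gives $\P[h(v)\ge y]\le e^{1-y}$, and we integrate over $y\ge\lambda$.
\end{proof}

The last ingredient bounds $R(w)$ given a prefix of $\pi$. It applies whether or not $w$ is already banned.

\begin{claim}\label{cl:reach}
If $w\notin P_t$, then $\E[R(w)\mid\cF_t]\le1+\frac12|N(w)\cap U_t|$.
\end{claim}

\begin{proof}
We use backward induction on $t$. For $t=n$ there is nothing to prove. Fix $\cF_t$ and $w\notin P_t$, and let $D=N(w)\cap U_t$. For $z\notin P_t$ put
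\[
g(z)=\E[R(w)\mid\cF_t,\ \pi(t+1)=z]-\Big(1+\frac{|D|}2\Big).
\]
Since $\pi(t+1)$ is uniform outside $P_t$, it suffices to show $\sum_zg(z)\le0$. We apply the induction hypothesis in three cases.
\begin{itemize}
\item If $z=w$, then $U_{t+1}\subseteq U_t\setminus\{w\}$ and $D\cap P_{t+1}=\emptyset$. By \eqref{eq:R},
\[
g(w)\le\sum_{v\in D}\Big(\frac12+\frac12|N(v)\cap U_{t+1}|\Big)\le\frac12\sum_{v\in D}\big|N[v]\cap(U_t\setminus\{w\})\big|.
\]
\item If $z\in U_t\setminus\{w\}$, then $U_{t+1}=U_t\setminus N[z]$, so $g(z)\le-\frac12|D\cap N[z]|$.
\item For every other $z$ we have $U_{t+1}=U_t$, so $g(z)\le0$.
\end{itemize}
The first bound cancels the sum of the second over $z$. Indeed, both count the pairs $(v,z)\in D\times(U_t\setminus\{w\})$ with $z\in N[v]$, with weights $\frac12$ and $-\frac12$ respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
(a) We have $W_{\le L}=\sum_{t<L}|U_t\cap P_L|$. Given $\cF_t$, each vertex of $U_t$ lies in $P_L$ with probability $(L-t)/(n-t)$. By Claim~\ref{cl:unbanned},
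\[
\E[W_{\le L}\one\{s<k\}]\le\E\sum_{t<L}I_t|U_t|\frac{L-t}{n-t}\le kL.
\]

(b) We have $W_{>0}=\sum_t\sum_{w\in U_t}R(w)$. By Claims~\ref{cl:reach} and~\ref{cl:hazard},
\[
\E W_{>0}\le\E\sum_t\sum_{w\in U_t}|N[w]\cap U_t|\le n\sum_{w\in V}\E h(w)=n^2.
\]

(c) We have $W_{>L}=\sum_t\sum_{w\in U_t\setminus P_L}R(w)$. Write $t'=\max\{t,L\}$. The set $U_t\setminus P_L$ is determined by $\cF_{t'}$ and is disjoint from $P_{t'}$. We may therefore bound $\one\{s<k\}$ by $I_{t'}$ and apply Claim~\ref{cl:reach} at time $t'$:
\[
\E[W_{>L}\one\{s<k\}]\le\E\sum_tI_{t'}\Big(|U_t|+\frac12\sum_{w\in U_t}|N(w)\cap U_{t'}|\Big).
\]
The terms $I_{t'}|U_t|$ contribute at most $nk$ by Claim~\ref{cl:unbanned}. For the others, use $U_{t'}=U_t\cap U_L$ and count each edge from its other endpoint:
\[
\sum_t\sum_{w\in U_t}|N(w)\cap U_{t'}|=\sum_{v\in U_L}\ \sum_{t:\,v\in U_t}|N(v)\cap U_t|\le n\sum_{v\in U_L}h(v).
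\]
Take $\lambda=1+\ln(L/k)$ and use $h(v)\le\lambda+\max\{h(v)-\lambda,0\}$. Claims~\ref{cl:unbanned} and~\ref{cl:hazard} give
\[
\E\Big[I_L\sum_{v\in U_L}h(v)\Big]\le\lambda\frac{nk}L+ne^{1-\lambda}=\frac{nk}L\Big(2+\ln\frac Lk\Big).
\]
Since $I_{t'}\le I_L$, the total is at most $nk+\frac{n^2k}{2L}(2+\ln\frac Lk)$. The statement follows from $nk\le n^2k/L$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $n$ is sufficiently large. All three lower bounds use the following family.

\begin{definition}
Let $0\le q<p\le1/2$, and let $\theta=(\theta_A,\theta_B,\theta_C)$ be a probability vector. A graph from $\cG(\theta,p,q)$ is generated as follows. Each vertex independently receives a type $A$, $B$ or $C$ according to $\theta$. Each pair $\{u,v\}$ independently receives a uniform number $\xi_{uv}\in[0,1)$. A pair with types $AB$ or $CC$ is an edge if $\xi_{uv}<p$. A pair with types $BB$ is an edge if $\xi_{uv}<q$. There are no other edges.
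\end{definition}

We always compare two distributions $\cG_j=\cG(\theta^j,p,q)$, $j\in\{0,1\}$, where $\theta^0$ and $\theta^1$ have the same support. Put $\chi^2=\sum_x(\theta^1_x-\theta^0_x)^2/\theta^0_x$, summing over that support.

\subsection{Indistinguishability}

\begin{lemma}\label{lem:tv}
If an algorithm makes at most $Q$ queries, then its output distributions on $\cG_0$ and $\cG_1$ have total variation distance at most $\sqrt{pQ\chi^2}$.
\end{lemma}

\begin{proof}
We may assume that no pair is queried twice. Give the algorithm a \emph{strong oracle}: a query $\{u,v\}$ reveals $\xi_{uv}$, and if $\xi_{uv}<p$ it also reveals the types of $u$ and $v$. This determines whether $\{u,v\}$ is an edge. Let $X$ be the set of vertices whose types are revealed. Each query reads a fresh uniform number, so $\E|X|\le2pQ$ under both distributions.

Consider the transcript, including the algorithm's random choices. Given the past, each newly revealed number is uniform under both distributions, and each newly revealed type has law $\theta^j$. By the chain rule, the Kullback--Leibler divergence of the transcript under $\cG_1$ from the transcript under $\cG_0$ equals
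\[
\E_{\cG_1}|X|\cdot\mathrm{KL}(\theta^1\,\|\,\theta^0)\le2pQ\chi^2,
\]
where we used $\mathrm{KL}(\theta^1\,\|\,\theta^0)\le\chi^2$. Pinsker's inequality $d_{\mathrm{TV}}\le\sqrt{\mathrm{KL}/2}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:twopoint}
Let $\cI_0,\cI_1$ be intervals with $(1+\eps)\sup\cI_0<\inf\cI_1$. Suppose that $\P_{\cG_j}[s\in\cI_j]\ge0.95$ for $j=0,1$ and every fixed $\pi$. Then every algorithm for the problem of Theorem~\ref{thm:main} has an input on which, with probability at least $1/10$, we have $s\in\cI_0$ and the algorithm makes more than $Q=1/(100p\chi^2)$ queries.
\end{lemma}

\begin{proof}
The permutation $\pi$ is independent of $G$, so we treat it as part of the algorithm's randomness. Let $\mathcal E$ be the event that the algorithm stops within $Q$ queries with an output at most $\sup\cI_0$. Such an output is wrong if $s\in\cI_1$, so $\P_{\cG_1}[\mathcal E]\le1/3+0.05$. Lemma~\ref{lem:tv}, applied to the algorithm cut off after $Q$ queries, gives $\P_{\cG_0}[\mathcal E]\le1/3+0.15$.

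Under $\cG_0$, with probability at least $2/3-0.05$ we have $s\in\cI_0$ and a correct output, which is then at most $\sup\cI_0$. With probability at least $1/3-0.2>1/10$ this happens while $\mathcal E$ fails, and then more than $Q$ queries are made. Averaging over $\cG_0$ gives a fixed input.
\end{proof}

\subsection{The Greedy Process on $\cG(\theta,p,q)$}

Fix $\pi$. Let $\cH_t$ consist of the types of the vertices in $P_t$ and the numbers $\xi_{uv}$ with $u,v\in P_t$. Let $\alpha_t,\beta_t,\gamma_t$ count the vertices of $S_t$ of types $A,B,C$. Given $\cH_t$, the next step increases these counters with respective probabilities
\begin{equation}\label{eq:rates}
a_t=\theta_A(1-p)^{\beta_t},\qquad b_t=\theta_B(1-p)^{\alpha_t}(1-q)^{\beta_t},\qquad c_t=\theta_C(1-p)^{\gamma_t}.
\end{equation}
We use these formulas for $t=n$ as well. Put $\rho=\theta_A+\theta_B$, and define $\kappa\in(0,1]$ by $1-\kappa p=(1-p)/(1-q)$. Let
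\[
u_t=\theta_A(1-\kappa p)^{\beta_t},\qquad w_t=\kappa\,\theta_B(1-p)^{\alpha_t},\qquad Y_t=u_t-w_t.
\]
When $q=0$, we have $\kappa=1$ and $Y_t=a_t-b_t$.

\begin{lemma}\label{lem:martingale}
The process $Y_t$ is a martingale, and $\sum_{t<n}(Y_{t+1}-Y_t)^2\le p\rho^2$ on every outcome. In particular, $\E(Y_t-Y_0)^2\le p\rho^2$ for all $t\le n$.
\end{lemma}

\begin{proof}
Choosing a vertex of type $A$ increases $Y$ by $pw_t$. Choosing one of type $B$ decreases it by $\kappa pu_t$. Since $a_t=(1-q)^{\beta_t}u_t$ and $\kappa b_t=(1-q)^{\beta_t}w_t$, the expected change $p(a_tw_t-\kappa b_tu_t)$ is zero.

Each change has absolute value at most $p\rho$. The sequences $u_t$ and $w_t$ are nonnegative and nonincreasing, so the absolute changes sum to at most $u_0+w_0\le\rho$. Their squares therefore sum to at most $p\rho^2$.
\end{proof}

\subsection{Accuracy $\eps\le1$}

\begin{proof}[Proof of Theorem~\ref{thm:size}(b)]
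Let $q=0$, $p=12\ln n/k$ and $\eps_0=4000\sqrt p$. Choose $C_0\ge10$ large enough that $\eps_0\le1$. Assume first that $\eps\ge\eps_0$. Put
\[
\rho=\min\Big\{1,\ \frac{\eps k}{400\,n\sqrt p}\Big\},\qquad\mu_0=\frac{3k}{2n},\qquad\mu_1=(1+2\eps)\mu_0,
\]
and let $\theta^j=\big(\frac{\rho+\mu_j}2,\frac{\rho-\mu_j}2,1-\rho\big)$. We have $\rho\ge10k/n\ge2\mu_1$. Hence $\theta^j_A,\theta^j_B\ge\rho/4$, and
\begin{equation}\label{eq:chi}
\chi^2\le\frac{8(\eps\mu_0)^2}{\rho}=\frac{18\eps^2k^2}{\rho n^2}.
\end{equation}
Write $p'=p/(1-p)$, $\bar p=-\ln(1-p)\ge p$ and $z=1+(1-\rho)np'$. Define
\[
\sigma_j=n\mu_j+\frac{2\ln(\theta^j_A/\mu_j)+\ln z}{\bar p}.
\]
We claim that under $\cG_j$,
\begin{equation}\label{eq:conc}
\P\big[\,|s-\sigma_j|\le\eps k/5\,\big]\ge0.97.
\end{equation}
Let $D=\alpha_n-\beta_n$ and $\Gamma_t=(1-p)^{-\gamma_t}$. By \eqref{eq:rates},
\begin{equation}\label{eq:s}
s=D+2\beta_n+\gamma_n=D+\frac{2\ln(\theta^j_A/a_n)+\ln\Gamma_n}{\bar p}.
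\end{equation}

The variable $D-\sum_{t<n}Y_t$ is a sum of $n$ martingale differences, each of variance at most $\rho$. Also $Y_0=\mu_j$. Lemma~\ref{lem:martingale} and the triangle inequality in $L^2$ give
\[
\|D-n\mu_j\|_2\le\sqrt{\rho n}+n\rho\sqrt p\le2n\rho\sqrt p\le\eps k/200,
\]
where we used $\rho np\ge1$. The same lemma gives $\|Y_n-\mu_j\|_2\le\rho\sqrt p\le\eps\mu_j/600$.

Given $\cH_t$, the variable $\Gamma_t$ increases by $p'\Gamma_t$ with probability $(1-\rho)/\Gamma_t$ and is otherwise unchanged. Thus $\Gamma_t-(1-\rho)p't$ is a martingale and $\E\Gamma_t\le\E\Gamma_n=z$. It follows that
\[
\operatorname{Var}\Gamma_n\le\sum_{t<n}(1-\rho)p'^2\,\E\Gamma_t\le p'z^2\le2pz^2\le(\eps z/2000)^2.
\]
By Chebyshev's inequality, with probability at least $0.97$ we have all of
\[
|D-n\mu_j|\le\frac{\eps k}{20},\qquad|Y_n-\mu_j|\le\frac{\eps\mu_j}{60},\qquad|\Gamma_n-z|\le\frac{\eps z}{200}.
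\]
On this event $\alpha_n\ge D\ge k$, so $b_n\le e^{-pk}=n^{-12}\le\eps\mu_j/60$. Therefore $a_n=Y_n+b_n$ is within $\eps\mu_j/30$ of $\mu_j$. Substitute into \eqref{eq:s}, using $1/\bar p\le k$ and $|\ln(1+x)|\le2|x|$ for $|x|\le1/2$. We get
\[
|s-\sigma_j|\le\Big(\frac1{20}+\frac2{15}+\frac1{100}\Big)\eps k\le\frac{\eps k}5,
\]
which proves \eqref{eq:conc}.

Let $\cI_j=[\sigma_j-\eps k/5,\ \sigma_j+\eps k/5]$. Both $\theta^0_A/\mu_0$ and $z$ lie in $[1,n]$, and $3\ln n/p=k/4$. So $\sigma_0\in[1.5k,1.75k]$ and $\cI_0\subseteq[k,2k)$. Since $\theta_A^1\ge\theta_A^0$,
\[
\sigma_1-\sigma_0\ge3\eps k-\frac{2\ln(1+2\eps)}{p}\ge2.5\,\eps k.
\]
Hence $(1+\eps)\sup\cI_0\le\sigma_0+2.2\,\eps k<\inf\cI_1$. Lemma~\ref{lem:twopoint} applies, and by \eqref{eq:chi} it gives
\[
Q\ge\frac{\rho n^2}{1800\,p\,\eps^2k^2}=\Omega\Big(\min\Big\{\frac{n^2}{\eps^2k\log n},\ \frac{n\sqrt k}{\eps\log^{3/2}n}\Big\}\Big).
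\]
If $\eps<\eps_0$, the algorithm also computes a $(1+\eps_0)$-approximation. The bound for $\eps_0=\Theta(\sqrt{\log n/k})$ is $\Omega(nk/\log^2n)$. In both cases $Q=\Omega(T(n,k,\eps)/\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $\eps\le1$]
Apply Theorem~\ref{thm:size}(b) with $k=\lfloor\min\{(n/\eps)^{2/3},\,n/C_0\}\rfloor$. Since $k\le n$ and $k^{3/2}\le n/\eps$, each of the three terms of $T(n,k,\eps)$ is at least $k^2=\Omega(\min\{n^2,(n/\eps)^{4/3}\})$.
\end{proof}

\subsection{Accuracy $\eps>1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $\eps>1$]
Put
\[
p=\Big(\frac{7\eps\ln^2n}{n}\Big)^{2/3},\qquad q=\frac p{\ln n},\qquad\delta=40\sqrt p.
\]
Then $n^{-2/3}\le p=o(1)$ and $\kappa=1-o(1)$. Use only the types $A$ and $B$, with
\[
\theta_A^0=\frac{\kappa-\delta}{1+\kappa},\qquad\theta^1_A=\frac{\kappa+\delta}{1+\kappa}.
\]
Both numbers are $1/2+o(1)$, so $\chi^2=O(\delta^2)=O(p)$. We have $Y_0=-\delta$ under $\cG_0$ and $Y_0=\delta$ under $\cG_1$. By Lemma~\ref{lem:martingale} and Kolmogorov's inequality, $\max_t|Y_t-Y_0|\le\delta/2$ with probability at least $1-1/400$. Call this event $\mathcal K$.

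Consider $\cG_0$. On $\mathcal K$ we have $(1-p)^{\alpha_n}\ge w_n\ge\delta/2\ge1/n$, so $\alpha_n\le\ln n/p$. Whenever $\beta_t\ge2\ln n/q$ we have $b_t\le n^{-2}$, so $\beta_n\le2\ln n/q+1$ except with probability $1/n$. Thus $s\le3\ln^2n/p$ with probability at least $0.95$.

Consider $\cG_1$. On $\mathcal K$ we have $u_t\ge\delta/2\ge1/n$ for all $t$, so $\beta_t\le\ln n/(\kappa p)=1/(\kappa q)$. Then $(1-q)^{\beta_t}\ge e^{-1}-o(1)\ge1/4$, and
\[
a_t=(1-q)^{\beta_t}u_t\ge\delta/8=5\sqrt p\qquad\text{for all }t.
\]
The variable $\alpha_n-\sum_{t<n}a_t$ has second moment at most $n$, while $n\sqrt p\ge n^{2/3}$. Thus, with probability at least $0.95$,
\[
s\ge\alpha_n\ge n\sqrt p=\frac{7\eps\ln^2n}{p}>(1+\eps)\frac{3\ln^2n}p.
\]
Lemma~\ref{lem:twopoint} gives $\Omega(1/p^2)=\Omega((n/\eps)^{4/3}/\log^{8/3}n)$ expected queries.
\end{proof}

\subsection{Orders Chosen by the Algorithm}

An algorithm that chooses $\pi$ can place vertices of known type first, and so move $Y_t$. We show that $Q$ queries let it move $Y_t$ by only $O(p^2Q)$ in expectation.

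\begin{proof}[Proof of Theorem~\ref{thm:chosen}]
Put $\delta=(300\ln n/n)^{1/4}$, $p=\delta^3$, $q=0$ and $Q=10^{-4}\delta^{-5}$. Let $\mu_0=0$, $\mu_1=\delta$ and $\theta^j=\big(\frac{1+\mu_j}2,\frac{1-\mu_j}2,0\big)$, so that $\chi^2=\delta^2$. Suppose the algorithm makes at most $Q/100$ queries in expectation on every graph. Cut it off after $Q$ queries, with an arbitrary output if it has not finished. It still succeeds with probability at least $0.65$. By Lemma~\ref{lem:tv}, its outputs on $\cG_0$ and $\cG_1$ have total variation distance at most $0.01$.

Consider its transcript with the strong oracle, including its random choices. The transcript determines $\pi$, the set $F$ of queried pairs and the set $X$ of vertices with revealed types. Recall that $|F|\le Q$ and $\E|X|\le2pQ$. Given the transcript, the unrevealed types and numbers are independent and have their original laws.

Add the transcript to every $\cH_t$. Keep $a_t,b_t$ as defined by \eqref{eq:rates}, and $Y_t=a_t-b_t$. Let $a'_t,b'_t$ be the actual probabilities, given $\cH_t$, that the next step increases $\alpha_t$ and $\beta_t$. Put $e_t=|a_t'-a_t|+|b_t'-b_t|\le2$.

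Suppose $v=\pi(t+1)\notin X$. Then the type of $v$ is unrevealed, and all pairs of $F$ containing $v$ are non-edges. If $i$ of these pairs join $v$ to type-$B$ vertices of $S_t$, then $a'_t=\theta^j_A(1-p)^{\beta_t-i}$, so $0\le a_t'-a_t\le pi$. The same argument applies to $b_t'$. Hence $e_t$ is at most $p$ times the number of pairs of $F$ joining $v$ to $P_t$. Each pair is counted for at most one $t$, so
\[
\E\sum_{t<n}e_t\le pQ+2\,\E|X|\le5pQ.
\]
Given $\cH_t$, the expected change of $Y_t$ is $p(a_t'b_t-b_t'a_t)$, which has absolute value at most $pe_t$. The bound on the sum of squared changes in Lemma~\ref{lem:martingale} holds on every outcome, so it still applies. Splitting $Y_t-Y_0$ into its martingale part and its drift, we get
\[
\E|Y_t-\mu_j|\le\sqrt p+5p^2Q.
\]
In the same way, $D=\alpha_n-\beta_n$ satisfies $\E|D-\sum_{t<n}Y_t|\le\sqrt n+5pQ$. Therefore
\[
\E|D-n\mu_j|\le n\sqrt p+5np^2Q+\sqrt n+5pQ=(5\cdot10^{-4}+o(1))\,\delta n.
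\]
By Markov's inequality, $|D-n\mu_j|\le\delta n/10$ with probability at least $0.99$.

Let $\ell=\lceil3\ln n/p\rceil=\lceil\delta n/100\rceil$. The probability that some two disjoint $\ell$-sets have $\xi_{uv}\ge p$ on all pairs between them is at most $n^{2\ell}e^{-p\ell^2}\le n^{-\ell}$. Outside this event, $\min\{\alpha_n,\beta_n\}\le\delta n/100$ for every order.

Now $s=|D|+2\min\{\alpha_n,\beta_n\}$. So $s\le0.12\,\delta n$ under $\cG_0$ and $s\ge0.9\,\delta n$ under $\cG_1$, each with probability at least $0.98$. The estimate is therefore at most $0.12\,\delta n$ with probability at least $0.63$ under $\cG_0$, and at least $0.45\,\delta n$ with probability at least $0.63$ under $\cG_1$. This contradicts the bound on the total variation distance.
\end{proof}

\section{Sublinear Metric $k$-Center}\label{sec:kcenter}

Let $(M,d)$ be a metric space on $n$ points, accessed by distance queries, and let $\Delta$ be a known upper bound on its aspect ratio. Let $\OPT_k$ be the least radius for which $M$ can be covered by at most $k$ balls centered at points of $M$. Following \cite{KK26}, a \emph{$(1+\eps,2+\eps)$-bi-criteria estimate} is a number $\tilde r$ with
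\[
\OPT_{(1+\eps)k}\le\tilde r\le(2+\eps)\OPT_k.
\]
We combine the threshold-graph reduction of \cite{HS86,KK26} with Theorem~\ref{thm:size}(a). Here $\tilde O$ hides factors polylogarithmic in $n$, $1/\eps$ and $\log\Delta$.

\begin{theorem}
For $1\le k<n$ and $0<\eps\le1$, a $(1+\eps,2+\eps)$-bi-criteria estimate can be computed with high probability in time $\tilde O(T(n,k,\eps))$.
\end{theorem}

\begin{proof}
Let $G_r$ join the pairs of points at distance at most $r$. Let $G'_r$ be $G_r$ together with $k-1$ new isolated vertices. To test a radius $r$, run Algorithm~\ref{alg:main} on $G'_r$ with parameters $\eps/2$ and $\eta=1/10$. Stop it when its time exceeds ten times the bound that Lemma~\ref{lem:time} gives for the event $k\le s<2k$. This limit is $O(T(n,k,\eps)\log n)$. Accept $r$ if the run finishes with an estimate at most $2k-1$.

If $\OPT_k\le r/2$, then $G_r$ is covered by $k$ cliques. Every MIS of $G'_r$ then has size in $[k,2k-1]$. By Markov's inequality and Lemma~\ref{lem:correct}, the test accepts with probability at least $0.8$.

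If $\OPT_{(1+\eps)k}>r$, then every MIS of $G_r$ has more than $(1+\eps)k$ vertices, since it covers $M$ with radius $r$. Every MIS of $G_r'$ then has size greater than $(2+\eps)k-1>(1+\eps/2)(2k-1)$. So the test rejects with probability at least $0.9$.

Take the majority of logarithmically many runs for each tested radius. With high probability, every rejected radius satisfies $r<2\,\OPT_k$ and every accepted radius satisfies $r\ge\OPT_{(1+\eps)k}$.

Let $r_0=d(x,y)/\Delta$ for any two distinct points $x,y$. Consider the radii $r_i=(1+\eps/2)^ir_0$, up to the first one above $\Delta^2r_0$. The radius $r_0$ is at most the minimum distance, so it may be regarded as rejected. The last radius exceeds the diameter, so it may be regarded as accepted. Binary search finds an index $i$ with $r_i$ rejected and $r_{i+1}$ accepted, using $O(\log(2+\eps^{-1}\log\Delta))$ tests. We return $r_{i+1}$, which satisfies
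\[
\OPT_{(1+\eps)k}\le r_{i+1}=(1+\eps/2)r_i\le(2+\eps)\OPT_k.\qedhere
\]
\end{proof}

\end{document}
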